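\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geh{\mathfrak{g}}
\def\gc{\mathring{\mathfrak{g}}}
\def\Pc{\mathring{P}}
\def\Vc{\mathring{V}}
\def\mm{\mathfrak{m}}
\def\La{\Lambda}
\def\la{\lambda}
\def\ot{\otimes}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\Z{{\mathbb Z}}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\ol#1{\overline{#1}}
\def\qb#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}

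\title{One dimensional sums in the ferromagnetic regime\\
and coset branching functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level restricted one dimensional sum of a tensor product of
Kirillov--Reshetikhin crystals has two infinite lattice limits, one at each
end of the polynomial. We determine the ferromagnetic one (regime II), which
answers at finite level a question of Hatayama, Kuniba, Okado, Takagi and Tsuboi.
For nonexceptional affine algebras and arbitrary crystals, perfect or not,
the limit is a branching function of an integrable highest weight module with
respect to the affinization of a Levi subalgebra. This subalgebra is given by
the Dynkin nodes missing from the tensor product. A rate of convergence is
obtained. For graded characters of column type and for Demazure crystals the
result is proved in all affine types.
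\end{abstract}

\section{Introduction}

\subsection{Background}
The corner transfer matrix method expresses the local probabilities of a
solvable lattice model through generating functions of paths weighted by an
energy. They are called one dimensional sums (1dsums). In crystal theory a
path is an element of a tensor product of Kirillov--Reshetikhin (KR) crystals
$B^{a,s}$, and its energy is assembled from combinatorial $R$ matrices. For
$A^{(1)}_n$ this produces the Kostka polynomials \cite{NY}. For the one-row
crystals of $C^{(1)}_n$ and $A^{(2)}_{2n-1}$ the $R$ matrices were found in
\cite{HKOT}, where they were used to tabulate a $C^{(1)}_n$-analogue of these
polynomials.

Keep only the paths which stay in the alcove of level $l$. Their 1dsum is a
polynomial, and as the lattice grows it can be expanded around either of its
two ends. In the terminology of \cite{ABF} the two expansions belong to
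regime III (antiferromagnetic) and regime II (ferromagnetic). For perfect
crystals, regime III is explained by the path realization of highest weight
crystals \cite{KMN,HKKOT}. The limit is a branching function for a tensor
product of integrable modules.

Regime II has lacked such an explanation. For $A^{(1)}_1$ the limit is a string
function \cite{ABF,DJKMO}, and for $A^{(1)}_n$ one can pass to regime III by
level-rank duality \cite{JMO}. For general nontwisted algebras, central charges
were computed by the thermodynamic Bethe ansatz \cite{BR,Kun}. Hatayama, Kuniba,
Okado, Takagi and Tsuboi \cite{HKOTT} took the limit of their conjectural
fermionic formula and noticed a relation to vacuum string functions. At the end
of their introduction they asked what the regime II limit of the 1dsum means in
representation theory.

\subsection{Present work}
Take the vector crystal $B=B^{1,1}$ of $C^{(1)}_2$, which is not perfect. The
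1dsum over the level one paths of weight zero in $B^{\ot6}$ is
\[
q^9(1+q^2+q^3+q^4).
\]
As the length grows, the factor in parentheses tends to
$1+q^2+q^3+2q^4+\cdots$. This series counts the vectors of classical weight
zero in the basic $C^{(1)}_2$-module which are singular for the affinization of
the Levi subalgebra $\mathfrak{sp}_2\oplus\mathfrak{gl}_1$.

We show that this is the general pattern. Let $B$ be a product of KR crystals
with highest weight $\mu$, and let $J$ be the set of nodes $a\ne0$ which do not
occur in $B$. The 1dsum $X(B,\la)$ over level $l$ paths of weight $\la$ satisfies
\[
q^{-(|\mu|^2-|\la|^2)/2l}\,X(B,\la)\;\longrightarrow\;c^\la_\mu(q)
\]
as $B$ grows, where $c^\la_\mu$ is the branching function of $V(l\La_0+\la)$
for the affinized Levi subalgebra with nodes $J$. In contrast to regime III,
the limit does not see the widths $s$ of the factors or their perfectness, except
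through $\mu$. If all nodes occur, it is a parafermion character. For all the
$C^{(1)}_n$ crystals $B_s=B^{1,s}$ of \cite{HKOT} with $s<2l$, it is a character
of the coset $(C_n)_l/((C_{n-1})_l\oplus\mathfrak{gl}_1)$.

The closest earlier result is due to Kato and Loktev \cite{KL}. They showed that
the 1dsums of column crystals $B^{a,1}$ are the coefficients of an affine
character in the basis of global Weyl modules (see also \cite{CF}). We take this
expansion as the starting point. The further ingredients are a sharp lower bound
for the energy and a way to compare an arbitrary product with a product of columns.

In Section 2 we recall 1dsums and fermionic forms.
In Section 3 we define the branching functions and state the main theorem.
In Section 4 we prove it, first for columns and then in general.
In Section 5 we treat the exceptional algebras. There the result is complete for
$E^{(1)}_{6,7,8}$ in terms of fermionic forms. For the other four exceptional types
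it is limited to columns and Demazure crystals. The case $l=\infty$ is not
considered. Appendix A contains the proof of an alternating sum formula.

\section{Definitions}

\subsection{Affine root data}
Let $\geh$ be an affine Lie algebra with nodes $I=\{0,\dots,n\}$. We number the
nodes and normalize the form $(\,|\,)$ as in \cite{Kac}. Put $I_0=I\setminus\{0\}$.
Let $\gc$ be the corresponding simple Lie algebra, with weight lattice $\Pc$,
dominant weights $\Pc_+$, fundamental weights $\varpi_a$, longest Weyl group
element $w_0$ and irreducible modules $\Vc(\nu)$. We write
$\mu=\sum_a\mu_a\varpi_a$. We call $|\xi|^2=(\xi|\xi)$ the norm of $\xi$, so that
\[
|l\La_0+\nu+e\delta|^2=|\nu|^2+2le\qquad(\nu\in\Pc).
\]
For $a\in I_0$ let $t_a=2/|\alpha_a|^2$ if $\geh$ is nontwisted, and $t_a=1$
otherwise. Let $d_a=|\alpha_a|^2/2$ if $\geh$ is twisted and not $A^{(2)}_{2n}$,
and $d_a=1$ otherwise. Put $\gamma_a=\alpha_a$ and $\eta=1$, except that
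$\gamma_n=\alpha_n/2$ and $\eta=1/2$ for $A^{(2)}_{2n}$. Then
\begin{equation}\label{eq:dual}
(\varpi_a|\gamma_b)=\delta_{ab}\,d_a/t_a,\qquad \tfrac12t_a|\gamma_a|^2\le d_a .
\end{equation}
Let $Q_+=\sum_a\Z_{\ge0}\gamma_a$, and $Q_J=\sum_{a\in J}\Z\gamma_a$ for
$J\subset I_0$. We write $\nu\le\nu'$ if $\nu'-\nu\in Q_+$. For dominant weights
this implies $|\nu|\le|\nu'|$.

We set $q=e^{-\delta}$ and work in $\Z[\Pc][[q^{1/2}]]$. The bar sends $e^\nu$ to
$e^{-\nu}$ and fixes $q$. The coefficient of $e^0$ is denoted by $\CT$, and the
lowest exponent of $q$ by $\ord$. The congruence $f\equiv g\bmod q^r$ means
$\ord(f-g)\ge r$. Define
\[
\Delta=\prod_{\beta>0}(1-e^{-\beta})^{\mult\beta},\qquad
\langle f,g\rangle=\CT(\bar f g\Delta),
\]
where $\beta$ runs over the positive roots of $\geh$. The imaginary roots
contribute the factor $\prod_{a\in I_0}(q^{d_a};q^{d_a})_\infty$ to $\Delta$.

Throughout we fix $l\ge1$ and $\la\in\Pc$ such that $l\La_0+\la$ is dominant. Put
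\[
F_\la=e^{-l\La_0}\ch V(l\La_0+\la),\qquad G(\nu)=\frac{|\nu|^2-|\la|^2}{2l}.
\]
No weight of $V(l\La_0+\la)$ has norm greater than $|\la|^2$
\cite[Proposition 11.4]{Kac}. Hence
\begin{equation}\label{eq:parab}
\text{the coefficient of $e^\nu$ in $F_\la$ has order at least $G(\nu)$.}
\end{equation}

For a polynomial $\chi\in\Z[\Pc][q^{1/2}]$ let $\chi^\sharp$ be obtained by replacing
$q$ with $e^{+\delta}$. Write $w\circ\xi=w(\xi+\rho)-\rho$. The Weyl--Kac formula gives
\begin{equation}\label{eq:alt}
\langle\chi,F_\la\rangle=\sum_dq^d\sum_{w\in W}\sgn(w)
\bigl[e^{w\circ(l\La_0+\la+d\delta)}\bigr]\,e^{l\La_0}\chi^\sharp ,
\end{equation}
where the bracket extracts a coefficient.

\subsection{Energy function and one dimensional sums}
In this subsection $\geh$ is nonexceptional. The KR crystals $B^{a,s}$
$(a\in I_0,\ s\ge1)$ exist \cite{OS}, and $B^{a,s}$ is perfect exactly when $t_a$
divides $s$ \cite{FOS}. We call $a$ the color, $s$ the width and
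$\lceil s/t_a\rceil$ the level of $B^{a,s}$. Its element of weight $s\varpi_a$ is
denoted by $u$. A factor of width $0$ is omitted. We use Kashiwara's tensor
product rule, as in \cite{HKOT}.

For KR crystals $B,B'$ the product $B\ot B'$ is connected, and there is a unique
isomorphism $R:B\ot B'\to B'\ot B$. The local energy $H$ on $B\ot B'$ vanishes at
$u\ot u$ and is invariant under $\et a$ for $a\in I_0$. The difference
$H(\et0x)-H(x)$ is $\eta$ if $\et0$ acts on the right factors of both $x$ and
$R(x)$. It is $-\eta$ if $\et0$ acts on both left factors, and $0$ otherwise. The
sign is opposite to that of \cite{HKOT}.

For $b\in B^{a,s}$ put $E(b)=H(b^\natural\ot b)-H(b^\natural\ot u)$, where
$b^\natural\in B^{a,s}$ is the element with
$\vphi_i(b^\natural)=\delta_{i0}\lceil s/t_a\rceil$. For a product
$B=B^{a_1,s_1}\ot\cdots\ot B^{a_N,s_N}$ put
\begin{equation}\label{eq:E}
E(b_1\ot\cdots\ot b_N)=\sum_{i<j}H(b_i\ot b_j^{(i+1)})+\sum_jE(b_j^{(1)}).
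\end{equation}
Here $b_j^{(i)}$ is the result of moving $b_j$ to position $i$ by $R$ matrices. The
weight of $B$ is $\mu=\sum_js_j\varpi_{a_j}$, and its level is the largest level of
a factor. The function $E$ is constant on $\gc$-components. If $B$ has level at
most $l$, then by \cite[Lemma 7.3]{ST}
\begin{equation}\label{eq:ST}
E(\et0b)=E(b)+\eta\qquad\text{whenever }\veps_0(b)>l .
\end{equation}

An element $b\in B$ is a \emph{level $l$ path} if $\veps_i(b)\le l\delta_{i0}$ for
all $i\in I$. Define
\[
\chi_B=\sum_{b\in B}q^{E(b)}e^{\wt b},\qquad
X(B,\la)=\sum_{b}q^{E(b)},
\]
where the second sum is over the level $l$ paths of weight $\la$. Up to
normalization $X(B,\la)$ is $X_l(B,\la,q^{-1})$ of \cite{HKOTT}. Thus its lowest
terms describe regime II.

\begin{lemma}\label{lem:bos}
If $n\ge2$ and $B$ has level at most $l$, then $X(B,\la)=\langle\chi_B,F_\la\rangle$.
\end{lemma}

Formulas of this kind go back to \cite{SS}. A proof which does not need
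perfectness is given in Appendix A.

\subsection{Fermionic forms}
Now let $\geh$ be arbitrary, and regard $B$ as a list of pairs $(a_k,s_k)$. Put
$\Gamma^{(a)}_j(B)=\sum_{k:\,a_k=a}\min(j,s_k)$. For a finitely supported family
$m=(m^{(a)}_j)_{a\in I_0,j\ge1}$ of nonnegative integers set
\begin{align*}
p^{(a)}_j&=\Gamma^{(a)}_j(B)-\frac1{d_a}\sum_{b,k}(\gamma_a|\gamma_b)\min(t_bj,t_ak)\,m^{(b)}_k,\\
cc(m)&=\frac12\sum_{a,b,j,k}(\gamma_a|\gamma_b)\min(t_bj,t_ak)\,m^{(a)}_jm^{(b)}_k .
\end{align*}
Call $m$ admissible for $B$ if all $p^{(a)}_j\ge0$. The fermionic form of
\cite{HKOTY,HKOTT} is, in our grading,
\[
M(B,\nu)=\sum_mq^{cc(m)}\prod_{a,j}\qb{p^{(a)}_j+m^{(a)}_j}{m^{(a)}_j}_{q^{d_a}},
\]
where $m$ is admissible and $\sum_{a,j}jm^{(a)}_j\gamma_a=\mu-\nu$.

\begin{theorem}[\cite{KSS,N2,OSS}]\label{th:XM}
For nonexceptional $\geh$ one has
\begin{equation}\label{eq:XM}
\chi_B=\sum_{\nu\in\Pc_+}M(B,\nu)\ch\Vc(\nu).
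\end{equation}
\end{theorem}

For exceptional $\geh$ we take (\ref{eq:XM}) as the definition of $\chi_B$. In all
cases $\chi_B$ is independent of the order of the factors. It equals $\ch\Vc(\mu)$
plus characters $\ch\Vc(\nu)$, $\nu<\mu$, with coefficients in $\Z_{\ge0}[q^{1/2}]$.

For $\mu\in\Pc_+$ let $P_\mu=\chi_B$ with $B=\bigotimes_a(B^{a,1})^{\ot\mu_a}$. This
is the graded character of the local Weyl module. For nontwisted $\geh$ see
\cite{N1}. For twisted $\geh$ see \cite{FSS,ST} together with
Theorem \ref{th:XM}, and \cite{KV,Lin} for $E^{(2)}_6$ and $D^{(3)}_4$. It is
therefore the Macdonald polynomial at $t=0$, and the following holds.

\begin{theorem}[\cite{Ion,CI}]\label{th:orth}
For every affine $\geh$ one has $\langle P_\mu,P_\nu\rangle=\delta_{\mu\nu}z_\mu$, where
$z_\mu=\prod_{a\in I_0}(q^{d_a};q^{d_a})_{\mu_a}$.
\end{theorem}

\section{Explicit description of the limit}

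\subsection{Branching functions}\label{subsec:br}
Fix a proper subset $J\subset I_0$. Let $\Phi_J$ be the set of roots of $\geh$ whose
classical part lies in the span of $\{\alpha_a\}_{a\in J}$. It contains all imaginary
roots. Let $\mm_J$ be the sum of the Cartan subalgebra and the root spaces of
$\Phi_J$, and let $\mm_J^+$ be the sum of its positive root spaces.

Each connected component $J'$ of $J$ gives an affine subalgebra $\geh_{J'}$ of
$\mm_J$. It is twisted exactly when $\geh$ is twisted and $\{\gamma_a\}_{a\in J'}$ has
two lengths, or $\geh=A^{(2)}_{2n}$ and $n\in J'$. Its fermionic data are those of
$\geh$ restricted to the colors in $J'$. Here, if $d_a=d$ for all $a\in J'$, the
variable $q$ of $\geh_{J'}$ is our $q^d$. Apart from the Cartan subalgebra, the rest of $\mm_J$
is a Heisenberg algebra commuting with the derived algebras of all $\geh_{J'}$. Accordingly
\begin{equation}\label{eq:DJ}
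\Delta_J:=\prod_{0<\beta\in\Phi_J}(1-e^{-\beta})^{\mult\beta}
=\prod_{J'}\Delta^{J'}\prod_{a\notin J}(q^{d_a};q^{d_a})_\infty ,
\end{equation}
where $\Delta^{J'}$ is the denominator of $\geh_{J'}$.

For $\kappa\in\Pc$ define the normalized branching function
\[
c^\la_\kappa(q)=q^{-G(\kappa)}\sum_dq^d\,
\dim\{v\in V(l\La_0+\la)_{l\La_0+\kappa-d\delta}\mid\mm_J^+v=0\}.
\]
As $V(l\La_0+\la)$ is unitary, it is a direct sum of irreducible $\mm_J$-modules. Each
of them is a tensor product of integrable highest weight $\geh_{J'}$-modules and a
Fock space. Let $e^{l\La_0}F^J_\kappa$ be the character of the one with highest weight
$l\La_0+\kappa$. Then
\begin{equation}\label{eq:branch}
F_\la=\sum_\kappa q^{G(\kappa)}c^\la_\kappa(q)F^J_\kappa ,
\end{equation}
where $l\La_0+\kappa$ is dominant for all $\geh_{J'}$.

Suppose that the translation $t_\gamma$ belongs to $W$ and that $\gamma$ is orthogonal
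to $Q_J$. Then $t_\gamma$ fixes $\Phi_J$ pointwise and preserves norms. Therefore
\begin{equation}\label{eq:period}
c^\la_{\kappa+l\gamma}=c^\la_\kappa .
\end{equation}

For $\mu\in\Pc_+$ put $\mu^J=\sum_{a\in J}\mu_a\varpi_a$. Let $P^J_\mu$ be the part of
$P_\mu$ with weights in $\mu+Q_J$, and put
\[
X^J(\mu,\kappa)=\CT\bigl(\ol{P^J_\mu}\,F^J_\kappa\,\Delta_J\bigr).
\]
It vanishes unless $\kappa\in\mu+Q_J$. By the proof of Lemma \ref{lem:levi} below, it
is then the product over $J'$ of the sums (\ref{eq:alt}) for column crystals of
$\geh_{J'}$. If $\mu^J=0$, then $P^J_\mu=e^\mu$ and $l\La_0+\mu$ is dominant for all
$\geh_{J'}$. In this case the Weyl--Kac formula for $\mm_J$ gives
\begin{equation}\label{eq:vac}
X^J(\mu,\kappa)=\delta_{\mu\kappa}.
\end{equation}

\subsection{Main theorem : nonexceptional case}
Let $L_a(B)$ be the number of factors $B^{a,s}$ of $B$ with $1\le s<t_al$, and put
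$L(B)=\min_{a\notin J}L_a(B)$. The factors of maximal width $s=t_al$ are not counted.
They are perfect of level $l$ and add no freedom to a level $l$ path.

\begin{theorem}\label{th:main}
Let $\geh$ be nonexceptional with $n\ge2$. Let $B$ be a product of KR crystals of
level at most $l$ and weight $\mu$. There is a constant $C$, depending only on $l$,
with the following properties.
\begin{enumerate}
\item If no factor of $B$ has its color in $J$, then
\[
q^{-G(\mu)}X(B,\la)\equiv c^\la_\mu(q)\mod q^{L(B)/4l-C}.
\]
\item More generally, if all factors with color in $J$ have width $1$, then
\[
X(B,\la)\equiv\sum_\kappa q^{G(\kappa)}c^\la_\kappa(q)\,X^J(\mu,\kappa)
\mod q^{G(\mu)+L(B)/4l-|\mu^J|^2/2l-C}.
\]
\end{enumerate}
\end{theorem}

Part 2 shows how the branching functions with nontrivial Levi weight arise when
finitely many boundary sites are added. Part 1 and (\ref{eq:period}) give the limit
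asked for in \cite{HKOTT}.

\begin{coro}\label{cor:limit}
Let $B$ be a nonempty product of crystals $B^{a,s}$ with $s<t_al$, of weight $\mu$,
and let $J=\{a\in I_0\mid\mu_a=0\}$. Choose $N_0\ge1$ with $t_{N_0\mu/l}\in W$. Then
for every integer $r$
\[
\lim_{\substack{N\to\infty\\N\equiv r\ (\mathrm{mod}\ N_0)}}
q^{-(N^2|\mu|^2-|\la|^2)/2l}\,X(B^{\ot N},\la)=c^\la_{r\mu}(q).
\]
\end{coro}

\begin{example}
Let $\geh=C^{(1)}_2$, $B=B^{1,1}=\{1<2<\bar2<\bar1\}$, $l=1$ and $\la=0$. Here
$H(b\ot b')$ is $1$ if $b<b'$ and $0$ otherwise, and
$E=\sum_j(N-j)H(b_j\ot b_{j+1})$. For $N=6$ the level one paths are
\[
1\bar11\bar11\bar1,\qquad1\bar112\bar2\bar1,\qquad12\bar22\bar2\bar1,\qquad12\bar2\bar11\bar1 .
\]
Their energies are $9,11,12,13$, and $G(6\varpi_1)=9$. On the other side $J=\{2\}$.
The module $V(\La_0)$ is the even part of the Fock space of five neutral fermions,
and $\mm_J$ is built from four of them. Hence
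\[
c^0_{6\varpi_1}=c^0_0=\frac12\Bigl(\prod_{k\ge1}(1+q^{k-\frac12})+\prod_{k\ge1}(1-q^{k-\frac12})\Bigr)
=1+q^2+q^3+2q^4+\cdots,
\]
as stated in Section 1.2.
\end{example}

\section{Proof : nonexceptional case}
In Section \ref{subsec:col} we prove the theorem for products of columns. In
Section \ref{subsec:bound} we show that $G(\mu)$ is a lower bound for the energy of
every level $l$ path. In Section \ref{subsec:rec} we estimate the change of the 1dsum
when two equal widths are moved apart. In Section \ref{subsec:end} we connect $B$ to a
product of columns by such moves. Section \ref{subsec:col} and Lemmas
\ref{lem:PRV} and \ref{lem:rec} are valid for every affine $\geh$.

\subsection{Products of column crystals}\label{subsec:col}
Put $x_\nu=\langle P_\nu,F_\la\rangle$ for $\nu\in\Pc_+$. The expansion in the next
lemma is the character form of the filtration of \cite{KL}.

\begin{lemma}\label{lem:exp}
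We have $\ord x_\nu\ge G(\nu)$ and $F_\la=\sum_\nu x_\nu P_\nu/z_\nu$.
\end{lemma}
\begin{proof}
By (\ref{eq:parab}) the graded multiplicity of $\Vc(\nu')$ in $F_\la$ has order at least
$G(\nu')$. By unitriangularity, $\ch\Vc(\nu')$ is a $\Z[q^{1/2}]$-combination of the
$P_\nu$ with $\nu\le\nu'$. For these $G(\nu)\le G(\nu')$. So $F_\la=\sum_\nu y_\nu P_\nu$
with $\ord y_\nu\ge G(\nu)$, and the sum converges $q$-adically. Theorem \ref{th:orth}
gives $x_\nu=y_\nu z_\nu$.
\end{proof}

\begin{lemma}\label{lem:levi}
If $\mu,\nu\in\Pc_+$ and $\nu\in\mu+Q_J$, then
\[
\CT\bigl(\ol{P^J_\mu}P^J_\nu\Delta_J\bigr)=\delta_{\mu\nu}
\prod_{a\in J}(q^{d_a};q^{d_a})_{\mu_a}\prod_{a\notin J}(q^{d_a};q^{d_a})_\infty .
\]
\end{lemma}
\begin{proof}
Write $P_\nu$ in the form (\ref{eq:XM}). A constituent $\Vc(\nu')$ has weights in
$\nu+Q_J$ only if $\nu'\in\nu+Q_J$. These weights then form the irreducible character
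of the Levi subalgebra of $\gc$ with highest weight $\nu'$. The configurations which
contribute to $M(B,\nu')$ have $m^{(a)}_j=0$ for $a\notin J$. For such $a$ the
condition $p^{(a)}_j\ge0$ is automatic, since $(\gamma_a|\gamma_b)\le0$ for $b\ne a$.
Thus $M(B,\nu')$ is the product of the fermionic forms of the algebras $\geh_{J'}$.

It follows that $P^J_\nu$ is $e^{\nu^\perp}$ times the product of the polynomials $P$ of
the algebras $\geh_{J'}$. Here $\nu^\perp$ is the component of $\nu$ orthogonal to $Q_J$.
Since $\nu^\perp=\mu^\perp$, the claim follows from (\ref{eq:DJ}) and
Theorem \ref{th:orth} for the $\geh_{J'}$.
\end{proof}

\begin{proposition}\label{pr:col}
Let $\mu\in\Pc_+$ and $\ell(\mu)=\min_{a\notin J}d_a\mu_a/t_a$. Then
\[
\langle P_\mu,F_\la\rangle\equiv\sum_\kappa q^{G(\kappa)}c^\la_\kappa(q)\,X^J(\mu,\kappa)
\mod q^{G(\mu)+\ell(\mu)/l-|\mu^J|^2/2l}.
\]
\end{proposition}
\begin{proof}
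By (\ref{eq:branch}) the right hand side is $\CT(\ol{P^J_\mu}F_\la\Delta_J)$. By
Lemma \ref{lem:exp} this equals
\begin{equation}\label{eq:sum}
\sum_\nu\frac{x_\nu}{z_\nu}\CT\bigl(\ol{P^J_\mu}P_\nu\Delta_J\bigr).
\end{equation}
Only the weights of $P_\nu$ in $\mu+Q_J$ contribute. So we may assume that
$\beta=\nu-\mu$ lies in $Q_J+Q_+$.

By Lemma \ref{lem:levi} the terms with $\beta\in Q_J$ add up to
\[
x_\mu\prod_{a\notin J}(q^{d_a(\mu_a+1)};q^{d_a})_\infty\equiv x_\mu\mod q^{G(\mu)+\ell(\mu)}.
\]
If $\beta\notin Q_J$, then $(\mu-\mu^J|\beta)\ge\ell(\mu)$ by (\ref{eq:dual}). Hence
\[
|\nu|^2-|\mu|^2=2(\mu-\mu^J|\beta)+|\mu^J+\beta|^2-|\mu^J|^2\ge2\ell(\mu)-|\mu^J|^2 .
\]
The term of (\ref{eq:sum}) with index $\nu$ has order at least $G(\nu)$. It is therefore
zero modulo the stated power of $q$.
\end{proof}

\subsection{Lower bound for the energy}\label{subsec:bound}
For a dominant weight $\La$ and $w\in W$ let $B_w(\La)$ be the Demazure crystal. We call
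$\La$ its highest weight and $w\La$ its extremal weight. Its character is $D_we^\La$,
where $D_w$ is the Demazure operator. Antisymmetrization for the action $\circ$ is not
affected by Demazure operators. Hence (\ref{eq:alt}) gives the following.
\begin{equation}\label{eq:dem}
\begin{array}{l}
\text{If $e^{l\La_0}\chi^\sharp$ is a Demazure character with highest weight}\\
\text{$l\La_0+\la'+d\delta$, then $\langle\chi,F_\la\rangle=\delta_{\la\la'}q^d$.}
\end{array}
\end{equation}

The inequality in the next lemma is a path form of the minimality of the
Parthasarathy--Ranga Rao--Varadarajan component (cf.\ \cite{Kum}).

\begin{lemma}\label{lem:PRV}
For dominant $\La,\La'$, the set $u_{\La'}\ot B_w(\La)$ is a disjoint union of Demazure
crystals. Their highest weights have norm at least $|\La'+w\La|^2$.
\end{lemma}
\begin{proof}
The first statement is the theorem of \cite{Jo,LLM}. By \cite{Lit}, the highest weights
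are the weights $\La'+\pi(1)$ for the Lakshmibai--Seshadri paths $\pi$ of shape $\La$ with
the following two properties. The successive directions $\tau_1\La,\tau_2\La,\dots$ of $\pi$
satisfy $w\ge\tau_1>\tau_2>\cdots$, and $\La'+\pi(t)$ is dominant for $0\le t\le1$.

Put $f(t)=|\La'+\pi(t)|^2$. On the $k$-th linear piece we have
$f'=2(\La'+\pi(t)|\tau_k\La)$ and $f''=2|\La|^2$. The difference $\tau_{k+1}\La-\tau_k\La$ is a
sum of positive roots, so $f'$ does not decrease at a break point. For the same reason
$f'(0)\ge2(\La'|w\La)$. Thus $f(1)\ge|\La'|^2+2(\La'|w\La)+|\La|^2$.
\end{proof}

We quote two more results. In the first one, the Demazure operator of an element of the
extended affine Weyl group includes the action of a diagram automorphism.

\begin{theorem}[Naoi \cite{N3,N2}]\label{th:naoi}
Let $\geh$ be nonexceptional or of type $E^{(1)}_{6,7,8}$. Let $B'$ be a product of
crystals $B^{b,s}$ with $t_b\mid s$, of level at most $k$. Let $B=B'\ot B^{a,t_ak}$, and let
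$\tau$ be the translation by $t_aw_0\varpi_a$. Then for some constant $C_0$
\[
e^{k\La_0+C_0\delta}\chi_B^\sharp=D_\tau\bigl(e^{k\La_0}\chi_{B'}^\sharp\bigr).
\]
\end{theorem}

\begin{theorem}[Okado \cite{O}]\label{th:okado}
For nonexceptional $\geh$ there is an injection $S:B^{a,s}\to B^{a,2s}$ such that
$S\et i=\et i^{\,2}S$, $S\ft i=\ft i^{\,2}S$, $\veps_iS=2\veps_i$ and $\vphi_iS=2\vphi_i$
for all $i\in I$.
\end{theorem}

\begin{lemma}\label{lem:perf}
Let $\geh$ be as in Theorem \ref{th:naoi}. Let $B$ be a product of crystals $B^{b,s}$ with
$t_b\mid s$, of weight $\mu$ and level at most $k'$. Then $e^{k'\La_0}\chi_B^\sharp$ is a sum of
Demazure characters whose highest weights have norm at least $|\mu|^2$.
\end{lemma}
\begin{proof}
We use induction on the number of factors. The empty product is clear. Write
$B=B'\ot B^{a,t_ak}$, where $k$ is the level of $B$, and let $\mu'$ be the weight of $B'$.
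Apply the induction hypothesis to $B'$ at level $k$. The operator $D_\tau$ sends a Demazure
character to a Demazure character and preserves the norm of the highest weight. So
$e^{k\La_0+C_0\delta}\chi_B^\sharp$ is a sum of Demazure characters with highest weights of
norm at least $|\mu'|^2$.

We determine $C_0$. The weight $\xi=k\La_0+w_0\mu'$ occurs in $e^{k\La_0}\chi_{B'}^\sharp$. If
a weight $\zeta$ occurs in a Demazure character $f$, then $s_i\zeta$ occurs in $D_{s_i}f$.
Hence $\tau\xi$ occurs in $e^{k\La_0+C_0\delta}\chi_B^\sharp$. Its classical part is $w_0\mu$,
and the coefficient of $e^{w_0\mu}$ in $\chi_B$ is $1$. Therefore
$\tau\xi=k\La_0+w_0\mu+C_0\delta$, and $|\mu'|^2=|\mu|^2+2kC_0$. The shift by $-C_0\delta$
lowers all norms by $2kC_0$. This proves the lemma for $k'=k$.

Let $k'>k$. Take one of the Demazure characters at level $k$, with extremal weight
$\zeta=k\La_0+\nu+e\delta$. Since $\chi_B$ has no negative powers of $q$, we have $e\ge0$. By
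Lemma \ref{lem:PRV} its product with $e^{(k'-k)\La_0}$ is a sum of Demazure characters with
highest weights of norm at least $|\zeta|^2+2(k'-k)e\ge|\mu|^2$.
\end{proof}

\begin{proposition}\label{pr:bound}
Let $\geh$ be nonexceptional with $n\ge2$. If $B$ has weight $\mu$ and level at most $l$,
then $\ord X(B,\la)\ge G(\mu)$.
\end{proposition}
\begin{proof}
Suppose that all factors are perfect. By Lemmas \ref{lem:bos} and \ref{lem:perf} and by
(\ref{eq:dem}), every exponent $d$ in $X(B,\la)$ satisfies $|\la|^2+2ld\ge|\mu|^2$. This is the claim.

Otherwise $\geh$ is $B^{(1)}_n$ or $C^{(1)}_n$. Let $\hat B$ be obtained by doubling all
widths. Its factors are perfect of level at most $2l$. Apply $S$ to each factor. By the tensor
product rule, the resulting map $S:B\to\hat B$ again has the properties in
Theorem \ref{th:okado}. Moreover, if $\et i$ acts on a given factor of $b$, then both operators in
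$\et i^{\,2}$ act on the same factor of $S(b)$.

Since $S(u\ot u)=u\ot u$ and twofold products are connected, it follows that $S$ commutes
with $R$ and doubles $H$. It also doubles $E$ on a single factor. Indeed, the highest weight of
a $\gc$-component of $B^{a,s}$ is obtained from the diagram of $s\varpi_a$ by removing dominoes,
and $E$ is the number of dominoes removed \cite{HKOTY,ST}. The map $S$ doubles this highest
weight. Hence $E(S(b))=2E(b)$ by (\ref{eq:E}).

If $b$ is a level $l$ path of weight $\la$, then $S(b)$ is a level $2l$ path of weight $2\la$.
The perfect case gives $2E(b)\ge(|2\mu|^2-|2\la|^2)/4l=2G(\mu)$.
\end{proof}

\subsection{Relation of $B^{a,j}\ot B^{a,j}$ and $B^{a,j+1}\ot B^{a,j-1}$}\label{subsec:rec}
Fix $a\in I_0$ and $1\le j<t_al$. For each $b\in I_0$ consider the function
\[
i\longmapsto2\delta_{ab}\min(i,j)-d_b^{-1}(\gamma_a|\gamma_b)\min(t_ai,t_bj)\qquad(i\ge0).
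\]
It is integer valued, nonnegative and concave. It vanishes at $0$ and is constant for
$i\ge t_bl$. So it equals $\Gamma^{(b)}_i(K)$ for a product $K$ of level at most $l$. For any
$B'$ of level at most $l$ put
\[
B_1=B'\ot B^{a,j}\ot B^{a,j},\qquad B_2=B'\ot B^{a,j+1}\ot B^{a,j-1},\qquad B_3=B'\ot K .
\]
All three have level at most $l$. If $\mu$ is the weight of $B_1$, then $B_2$ has weight $\mu$
and $B_3$ has weight $\mu-j\gamma_a$. The following recursion is due to \cite{HKOTY,HKOTT}. We
include the proof because the exponent matters.

\begin{lemma}\label{lem:rec}
$\chi_{B_1}=\chi_{B_2}+q^\theta\chi_{B_3}$, where
$\theta=d_a\Gamma^{(a)}_j(B_1)-\frac12t_a|\gamma_a|^2j$.
\end{lemma}
\begin{proof}
Let $m$ be admissible for $B_1$. Put $p=p^{(a)}_j$ and $r=m^{(a)}_j$. If $r=0$, then the
definition of $p^{(a)}_i$ gives $2p-p^{(a)}_{j-1}-p^{(a)}_{j+1}\ge2$, with $p^{(a)}_0=0$. So
$(p,r)\ne(0,0)$, and
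\[
\qb{p+r}{r}_{q^{d_a}}=\qb{p-1+r}{r}_{q^{d_a}}+q^{d_ap}\qb{p+r-1}{r-1}_{q^{d_a}} .
\]
The first term is absent if $p=0$ and the second if $r=0$.

Passing from $B_1$ to $B_2$ lowers $p$ by one and leaves the other $p^{(b)}_i$ unchanged. So the
first terms add up to $M(B_2,\nu)$. If $r\ge1$, let $m'$ be obtained from $m$ by lowering $r$
by one. By the choice of $K$, the numbers $p^{(b)}_i$ of $(B_3,m')$ are those of $(B_1,m)$. Also
$cc(m)+d_ap=cc(m')+\theta$. So the second terms add up to $q^\theta M(B_3,\nu)$.
\end{proof}

\begin{proposition}\label{pr:move}
Let $\geh$ be nonexceptional with $n\ge2$. Then
\[
X(B_1,\la)\equiv X(B_2,\la)\mod q^{G(\mu)+L_a(B_1)/4l}.
\]
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:bos} and \ref{lem:rec} the difference is $q^\theta X(B_3,\la)$. By
Proposition \ref{pr:bound} its order is at least $\theta+G(\mu-j\gamma_a)$. Put $T=t_al$ and
$g(j,s)=\min(j,s)-js/T$. Using (\ref{eq:dual}) we find
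\[
\theta+G(\mu-j\gamma_a)-G(\mu)=d_a\sum_sg(j,s)-\tfrac12t_a|\gamma_a|^2g(j,j),
\]
where $s$ runs over the widths of the factors of color $a$ in $B_1$.

Now $g(j,s)=\min(j,s)(T-\max(j,s))/T$. It vanishes for $s=T$ and is at least $1/T$ for $s<T$.
The width $j$ occurs at least twice. So the right hand side is at least
$\frac12d_a\sum_sg(j,s)\ge L_a(B_1)/2T$. Finally $T\le2l$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:end}
Let $\check B=\bigotimes_a(B^{a,1})^{\ot\mu_a}$. We claim that, with $C=4l^2\,2^{2l}$,
\begin{equation}\label{eq:claim}
X(B,\la)\equiv X(\check B,\la)\mod q^{G(\mu)+L(B)/4l-C}.
\end{equation}
If $L(B)<C$, this follows from Proposition \ref{pr:bound}. So assume $L(B)\ge C$.

The colors in $J$ already have width $1$. We treat the colors $a\notin J$ one at a time. Put
$T=t_al$, so that $L_a(B)\ge T^22^T$ and $T\ge2$. We record only the multiset of widths of
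color $a$. A \emph{move} is $\{j,j\}\to\{j+1,j-1\}$ with $1\le j<T$, or its inverse. By
Proposition \ref{pr:move} it is enough to reach the multiset $\{1,\dots,1\}$ by moves while
keeping $L_a\ge L_a(B)-T2^T$.

\emph{Step 1: we create all the widths $1,\dots,T-1$.}
Some width $s<T$ occurs at least $T2^T$ times. Take $T-1$ disjoint groups of $2^T$ copies of
$s$, indexed by $i=1,\dots,T-1$. In the $i$-th group, unless $s=i$, pair the copies and apply
the move to each pair. Half of the results are closer to $i$. Repeat the procedure with this
half. After $|s-i|\le T-2$ rounds the width $i$ appears. All moves take place at widths between
$1$ and $T-1$, and at most $T2^T$ factors are involved.

\emph{Step 2: we reduce all widths to $1$.}
Suppose that the largest width is $j+1\ge2$ and that $1,\dots,j-1$ are all present. Apply in
turn the inverse moves
\[
\{j+1,j-1\}\to\{j,j\},\quad\{j,j-2\}\to\{j-1,j-1\},\quad\dots,\quad\{2,0\}\to\{1,1\}.
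\]
The net effect is to replace one width $j+1$ with $j$ and $1$. Afterwards $1,\dots,j$ are all
present, so the procedure can be repeated until all widths are $1$. An inverse move never
lowers $L_a$. This proves (\ref{eq:claim}).

Now $X(\check B,\la)=\langle P_\mu,F_\la\rangle$ by Lemma \ref{lem:bos}, and
$\ell(\mu)\ge L(B)/2$. Part 2 of the theorem follows from (\ref{eq:claim}) and
Proposition \ref{pr:col}. Part 1 follows from part 2 and (\ref{eq:vac}). \qed

\section{Exceptional case}

\subsection{Main theorem : arbitrary affine type}
In this section we do not assume that the KR crystals exist. We use
$\langle\chi,F_\la\rangle$ as the definition of the 1dsum of a graded character $\chi$.

For $k\ge1$ and $\mu\in\Pc_+$ define $\chi_{k,\mu}$ by requiring $e^{k\La_0}\chi_{k,\mu}^\sharp$
to be the Demazure character with extremal weight $k\La_0+w_0\mu$. It is invariant under the
Weyl group of $\gc$. Its weights are $\le\mu$, and $e^\mu$ has coefficient $1$.

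Let $k\le l$. By Lemma \ref{lem:PRV} and (\ref{eq:dem}), $\langle\chi_{k,\mu},F_\la\rangle$ is the
generating function of those elements of the Demazure crystal which have classical weight $\la$
and satisfy $\veps_i\le(l-k)\delta_{i0}$. These are the level $l$ paths whenever the Demazure
crystal is realized as a product of perfect crystals of level $k$, as in \cite{FSS}.

\begin{theorem}\label{th:exc}
Let $\geh$ be any affine Lie algebra. Let $0\ne\mu\in\Pc_+$, $J=\{a\mid\mu_a=0\}$ and
$\ell(\mu)=\min_{a\notin J}d_a\mu_a/t_a$.
\begin{enumerate}
\item $q^{-G(\mu)}\langle P_\mu,F_\la\rangle\equiv c^\la_\mu(q)\mod q^{\ell(\mu)/l}$.
\item For $1\le k<l$, \
$q^{-G(\mu)}\langle\chi_{k,\mu},F_\la\rangle\equiv c^\la_\mu(q)\mod q^{\ell(\mu)/2l^2}$.
\end{enumerate}
Moreover, for $\geh=E^{(1)}_6,E^{(1)}_7,E^{(1)}_8$, Theorem \ref{th:main} and
Corollary \ref{cor:limit} hold for all $B$, with $\langle\chi_B,F_\la\rangle$ in place of $X(B,\la)$.
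\end{theorem}

\subsection{Proof : arbitrary affine type}
Part 1 is Proposition \ref{pr:col} combined with (\ref{eq:vac}).

For $E^{(1)}_{6,7,8}$ all $t_a$ are $1$. So Lemma \ref{lem:perf} and (\ref{eq:dem}) give
$\ord\langle\chi_B,F_\la\rangle\ge G(\mu)$ for every $B$ of level at most $l$. With this in place
of Proposition \ref{pr:bound}, the proofs in Sections \ref{subsec:rec} and \ref{subsec:end} apply
without change.

It remains to prove part 2. The character $e^{\La_0}P_\mu^\sharp$ is a sum of characters of
$\gc$-stable Demazure crystals. For simply laced and twisted $\geh$ there is a single summand
\cite{Ion}, and for the other types this is proved in \cite{N1}. Tensoring with
$u_{(k-1)\La_0}$ preserves $\gc$-stability, so Lemma \ref{lem:PRV} gives a finite decomposition
\begin{equation}\label{eq:flag}
P_\mu=\chi_{k,\mu}+\sum_iq^{e_i}\chi_{k,\nu_i},\qquad\nu_i\in\Pc_+,\quad\nu_i<\mu .
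\end{equation}

Let $k\La_0+\la'+d\delta$ be the highest weight of the $i$-th summand. Its norm is
$|\nu_i|^2+2ke_i$. By (\ref{eq:dem}) at level $k$, this summand contributes $q^d$ to the sum
$\langle P_\mu,F_{\la'}\rangle$ of level $k$, and there is no cancellation. Lemma \ref{lem:exp} at
level $k$ therefore gives $|\la'|^2+2kd\ge|\mu|^2$. That is,
\[
e_i\ge(|\mu|^2-|\nu_i|^2)/2k .
\]
On the other hand, Lemma \ref{lem:PRV} with $\La'=(l-k)\La_0$ and (\ref{eq:dem}) give
$\ord\langle\chi_{k,\nu},F_\la\rangle\ge G(\nu)$. Hence the $i$-th summand of (\ref{eq:flag})
contributes to $\langle P_\mu,F_\la\rangle$ a term of order at least
\[
G(\mu)+\frac12\Bigl(\frac1k-\frac1l\Bigr)\bigl(|\mu|^2-|\nu_i|^2\bigr).
\]

Put $\beta=\mu-\nu_i\in Q_+\setminus\{0\}$. If $\beta$ were in $Q_J$, we would have
$(\beta|\nu_i)=-|\beta|^2<0$, contrary to the dominance of $\nu_i$. So $\beta\notin Q_J$, and
\[
|\mu|^2-|\nu_i|^2=(\beta|\mu+\nu_i)\ge(\beta|\mu)\ge\ell(\mu).
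\]
As $1/k-1/l\ge1/l^2$, part 2 follows from part 1. \qed

\appendix
\section{Proof of Lemma \ref{lem:bos}}
Consider the subset $Y=u_{l\La_0}\ot B$ of $B(l\La_0)\ot B$. For $x=u_{l\La_0}\ot b$ put
$\xi(x)=l\La_0+\wt b+E(b)\delta$. Then $e^{l\La_0}\chi_B^\sharp=\sum_{x\in Y}e^{\xi(x)}$, and
$\veps_i(x)=\max(0,\veps_i(b)-l\delta_{i0})$. So the highest elements of $Y$ correspond to the
level $l$ paths. Their contribution to (\ref{eq:alt}) is $X(B,\la)$. We show that the other
elements contribute zero.

Suppose $x\in Y$ and $\veps_i(x)>0$. By the tensor product rule, the whole $i$-string through $x$
lies in $Y$. By (\ref{eq:ST}), $\xi$ increases by $\alpha_i$ at each step up this string. Since
$n\ge2$, every connected component of $B(l\La_0)\ot B$ is a highest weight crystal \cite{KK}. The
highest element $x_0$ of the component of $x$ lies in $Y$. Thus we may identify $x$ with a
Lakshmibai--Seshadri path $\pi$ of shape $\xi(x_0)$ and end point $\xi(x)$ \cite{Lit}.

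Let $x\ne x_0$. Let $t_0$ be the first time at which $\langle h_i,\pi(t_0)\rangle=-1$ for some $i$,
and take the least such $i$. Then $\veps_i(x)\ge1$. Let $x^*$ be the element of the $i$-string
through $x$ with $\veps_i(x^*)=\vphi_i(x)+1$. It lies in $Y$, and $\xi(x^*)=s_i\circ\xi(x)$.

A root operator between two paths with $\veps_i\ge1$ does not change the path on $[0,t_0]$. So
$x^*$ determines the same pair $(t_0,i)$, and $x\mapsto x^*$ is an involution on the elements of $Y$
which are not highest. The contributions of $x$ and $x^*$ to (\ref{eq:alt}) are opposite, and that
of a fixed point is zero. \qed

\end{document}
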